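\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}

\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\A{{\cal A}}
\def\I{{\cal I}}
\def\K{{\cal K}}
\def\S{{\cal S}}
\def\gA{\mathfrak A}
\def\gB{\mathfrak B}
\def\Op{\mathfrak{Op}}
\def\h{\hbar}
\def\e{\epsilon}
\def\pt{\partial}
\def\one{\mathbf 1}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\Jac{\operatorname{Jac}}
\def\spec{\operatorname{spec}}

\begin{document}

\title{The Optimal Form of Rieffel's Condition\\ for a Particle in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\u antoiu and Purice showed that the magnetic Weyl calculus is a strict deformation quantization of an algebra of symbols that decay rapidly in the momentum. We extend their theorem to all smooth symbols with bounded derivatives, and we find the optimal modulus of continuity of the norm as a function of Planck's constant. In every dimension $N\ge2$ it is $t\sqrt{\log(1/t)/\log\log(1/t)}$. The same modulus is optimal for spectral edges as functions of the strength of a bounded magnetic field. This improves the bound $t\log(1/t)$ of Nenciu and of Cornean and Purice, and it disproves the Lipschitz estimate conjectured by Nenciu.
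\end{abstract}

\section*{Introduction}

This article studies how the norm of a quantum observable depends on Planck's constant, for a spinless particle moving in $\bR^N$ under a variable magnetic field $B$. M\u antoiu and Purice \cite{MP1} proved that the magnetic Weyl calculus satisfies Rieffel's axioms of strict deformation quantization \cite{Ri,La}. In particular the norm $\|f\|_\h$ of a quantized symbol is continuous in $\h$. Their symbols decay rapidly in the momentum, and the continuity comes from a general theorem on $C^*$-bundles which gives no rate. We strengthen this result in three ways.

1. The Poisson algebra is enlarged to all smooth functions on phase space with bounded derivatives.

2. All three axioms are given with rates. The norm $\|f\|_\h$ is Lipschitz at $\h=0$, and on all of $[0,1]$ it has the modulus of continuity
$$
t\,\sqrt{\frac{\log(1/t)}{\log\log(1/t)}}\qquad(t\to0).
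$$

3. This modulus cannot be improved, even for the symbols considered in \cite{MP1}.

The theorem of \cite{MP1} was extended to general abelian coefficient algebras in \cite{BLM}, again without a rate for the norm. For $B=0$, bounded smooth symbols are covered by Rieffel's theory \cite{Ri}, and Lipschitz estimates follow from \cite{GRS}. When $B\neq0$, a change of $\h$ changes the effective field $B/\h$, so one meets the problem of the regularity of spectral edges in the field strength. For constant fields Bellissard \cite{Be} proved Lipschitz continuity. For arbitrary bounded fields Nenciu \cite{Ne} obtained the modulus $t\log(1/t)$, and stated his belief that the logarithm can be removed. Cornean and Purice \cite{CP} proved the same bound for a large class of integral operators, and removed the logarithm for constant and for slowly varying fields. For bounded smooth symbols, \cite{CGSS} gives $\frac12$-H\"older continuity of the spectrum, and Lipschitz edges for constant fields. To our knowledge $t\log(1/t)$ has remained the best general bound, and no example of non-Lipschitz behaviour was known. Theorem \ref{field} below settles this question.

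For the upper bound we approximate the magnetic phase by a positive definite kernel. This reduces to writing $B$, over a given range of scales, as the pull-back of the symplectic form of $\bC^d$ by a map with small Lipschitz constant. We build the map by an iteration in the spirit of Nash \cite{Na}. The gauge at each step is adapted to the error accumulated so far, as in Blackwell's approachability argument \cite{Bl}. For the lower bound we use a sharp weighted version of the obstruction to the prescribed Jacobian equation found by Burago and Kleiner \cite{BK} and McMullen \cite{Mc}. Its qualitative extension to sums of Jacobians is due to Dymond, Kalu\v za and Kopeck\'a \cite{DKK} and to Tak\'a\v c \cite{Ta}.

Sections 1 and 2 recall the axioms and the observables, and Section 3 states the results. Sections 4 and 5 construct the positive definite kernel. The axioms are verified in Sections 6 and 7. Section 8 proves optimality.

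Some notations: $X=\bR^N$ with $N\ge2$, $\Xi=X\times X^\star$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. By $BC^\infty$ we denote the Fr\'echet space of smooth functions all of whose derivatives are bounded. Scalar products are antilinear in the first entry. For matrices, $|M|$ is the Hilbert--Schmidt norm, $M:M'=\sum M_{jk}M'_{jk}$, and $\re$, $\im$ are taken entrywise. We identify $1$-forms with vector fields and $2$-forms with antisymmetric matrix fields, so that $(dA)_{jk}=\pt_jA_k-\pt_kA_j$ and $B(u,v)=\sum B_{jk}u_jv_k$. Finally,
$$
\Lambda(r):=\left(\frac{\log(e^e+r)}{\log\log(e^e+r)}\right)^{1/2},\qquad r\ge0 .
$$
The function $\Lambda\ge1$ is increasing, and $\Lambda(r)/\sqrt r$ is decreasing. In particular $t\mapsto t\Lambda(r/t)$ is increasing.

\section{The axioms}

We follow \cite{La,MP1}, in the case where the quantization maps are inclusions.

\begin{Definition}\label{sdq}
Let $\gA_0$ be a real Poisson algebra. For $\h\in[0,1]$, let $\circ^\h$ be a product and $\|\cdot\|_\h$ a $C^*$-norm on the involutive space $\bC\otimes\gA_0$, with $\circ^0$ the original commutative product. Let $\gB^\h$ be the completion. The inclusions $\gA_0\hookrightarrow\gB^\h$ form a {\rm strict deformation quantization} if for all $f,g\in\gA_0$:

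(a) RIEFFEL'S CONDITION: $\h\mapsto\|f\|_\h$ is continuous on $[0,1]$.

(b) VON NEUMANN CONDITION: $\|\frac12(f\circ^\h g+g\circ^\h f)-fg\|_\h\to0$ as $\h\to0$.

(c) DIRAC'S CONDITION: $\|\frac1{i\h}(f\circ^\h g-g\circ^\h f)-\{f,g\}\|_\h\to0$ as $\h\to0$.
\end{Definition}

The completeness axiom holds automatically in this formulation.

\section{The classical and quantum magnetic observables}

Let $B=dA$ be a real closed $2$-form on $X$, and let $\Gamma_A([x,y])$ be the circulation of $A$ along the segment from $x$ to $y$. Unless otherwise stated, $B_{jk}\in BC^\infty(X)$ and $A$ is the transversal gauge. The space $BC^\infty(\Xi)_\bR$ is a Poisson algebra for
$$
\{f,g\}_B=\sum_j\big(\pt_{q_j}f\,\pt_{p_j}g-\pt_{p_j}f\,\pt_{q_j}g\big)+\sum_{j,k}B_{jk}\,\pt_{p_j}f\,\pt_{p_k}g .
$$
The signs are fixed by $[Q_j,\Pi_k]=i\h\delta_{jk}$ and $[\Pi_j,\Pi_k]=i\h B_{jk}$, where $\Pi=-i\h\nabla-A$.

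Put $\check f(q,v)=(2\pi)^{-N}\int e^{iv\cdot p}f(q,p)\,dp$. For $0<h\le1$, $|t|\le2/h$ and a smooth function $m(q,v)$, let $T_{h,t}(f;m)$ be the operator in $L^2(X)$ with distribution kernel
\begin{equation}\label{kernel}
h^{-N}e^{-it\Gamma_A([x,y])}\,m(q,v)\,\check f(q,v),\qquad q=\frac{x+y}2,\quad v=\frac{x-y}h .
\end{equation}
We omit $m$ when $m=1$. The magnetic Weyl quantization is the injective map $\Op^\h_A(f)=T_{\h,1/\h}(f)$. One has $\Op_A^\h(f)^*=\Op_A^\h(\bar f)$ and $\Op^\h_A(f)\Op^\h_A(g)=\Op^\h_A(f\circ^\h g)$, cf.\ \cite{MP2,IMP}. The product is the oscillatory integral
\begin{equation}\label{prod}
(f\circ^\h g)(q,p)=\int e^{i(u\cdot k+v\cdot l)}f\big(q+\tfrac\h2v,p+k\big)\,g\big(q-\tfrac\h2u,p+l\big)\,e^{-\frac{i\h}2\overline B(u,v)}\,\frac{du\,dv\,dk\,dl}{(2\pi)^{2N}},
\end{equation}
where $\overline B$ is the mean of $B$ over the triangle with vertices $q\pm\frac\h2(u+v)$ and $q+\frac\h2(v-u)$.

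\begin{Lemma}\label{smooth}
For $f,g\in BC^\infty(\Xi)$, the map $\h\mapsto f\circ^\h g$ is smooth from $[-1,1]$ to $BC^\infty(\Xi)$, and $f\circ^0g=fg$.
\end{Lemma}

\begin{proof}
Each derivative of the amplitude in (\ref{prod}) is bounded by a polynomial in $(u,v)$, and further derivatives in $(k,l)$ do not raise its degree. After differentiating in $(\h,q,p)$, integrate by parts in $(u,v)$ to gain $\langle k\rangle^{-2N}\langle l\rangle^{-2N}$. Then integrate by parts in $(k,l)$ to gain any negative power of $\langle u\rangle\langle v\rangle$. The resulting integrals converge absolutely and uniformly.
\end{proof}

We also need the matrix picture of \cite{CGSS}. The unitary dilation $x\mapsto hx$ turns (\ref{kernel}) into
\begin{equation}\label{dilated}
e^{-ith^2\Gamma_{A_h}([x,y])}\,(m\check f)\big(\tfrac h2(x+y),x-y\big),\qquad A_h(x)=h^{-1}A(hx),\quad dA_h=B(h\,\cdot).
\end{equation}
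Let $Q_a$ be the unit cube centred at $a\in\bZ^N$, and write $T_{aa'}=1_{Q_a}T1_{Q_{a'}}$. We use two elementary facts.

First, multiplying the kernel of $T_{aa'}$ by a smooth function $\mu(x,y)$ multiplies its norm by at most $C\|\mu\|_{C^{2N+1}}$, this norm being taken on the product of the doubled cubes. To see it, cut $\mu$ off and expand it in an absolutely convergent Fourier series.

Second, by Stokes' theorem,
\begin{equation}\label{four}
\Gamma_{A_h}([x,y])=\Gamma_{A_h}([x,a])+\Gamma_{A_h}([a,a'])+\Gamma_{A_h}([a',y])+\Phi_{aa'}(x,y),
\end{equation}
where $\Phi_{aa'}$ is the flux of $B(h\,\cdot)$ through the triangles $\langle a,x,y\rangle$ and $\langle a,y,a'\rangle$. On the doubled cubes, $\Phi_{aa'}$ and each of its derivatives is $O(\langle a-a'\rangle)$, uniformly in $h$.

\begin{Lemma}\label{blocks}
Assume $|\pt^\alpha m(q,v)|\le\eta\langle v\rangle^M$ for $|\alpha|\le2N+1$, and let $T$ have the kernel (\ref{dilated}). For every $k$ there is a continuous seminorm $\mathfrak p$ on $BC^\infty(\Xi)$, depending only on $B$, $M$ and $k$, such that
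$$
\|T_{aa'}\|\le\eta\,\mathfrak p(f)\langle a-a'\rangle^{-k},\qquad\|T_{h,t}(f;m)\|\le\eta\,\mathfrak p(f).
$$
\end{Lemma}

\begin{proof}
The Calder\'on--Vaillancourt theorem \cite{Fo} bounds the norm of an ordinary Weyl operator by a continuous seminorm of its symbol in $BC^\infty(\Xi)$. Apply it to $f(hq,p)$ and to $(-\Delta_p)^nf(hq,p)$. The two kernels differ by the factor $|x-y|^{2n}$. By the first fact, the blocks of the Weyl operator of $f(hq,p)$ therefore decay faster than any power of $\langle a-a'\rangle$. The first three terms of (\ref{four}) do not affect the norm of a block. The factor $m\,e^{-ith^2\Phi_{aa'}}$ costs at most $C\eta\langle a-a'\rangle^{M+2N+1}$. This gives the first bound, and Schur's test gives the second.
\end{proof}

We set $\|f\|_\h=\|\Op^\h_A(f)\|$ for $\h>0$, which does not depend on the gauge, and $\|f\|_0=\sup|f|$. We denote by $\gB^\h$ the completion of $(BC^\infty(\Xi),\circ^\h)$ in this norm.

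\section{The main result}

\begin{Theorem}\label{main} {\bf (Main result)}
Assume that $B_{jk}\in BC^\infty(X)$. Then the inclusions $\big(BC^\infty(\Xi)_\bR\hookrightarrow\gB^\h\big)_{\h\in[0,1]}$ form a strict deformation quantization. Moreover, for every $f\in BC^\infty(\Xi)$ there is $C$ such that
\begin{equation}\label{rate}
\big|\,\|f\|_\h-\|f\|_{\h'}\big|\le C\,(\h-\h')\,\Lambda\Big(\frac{\h^2}{\h-\h'}\Big),\qquad0\le\h'<\h\le1,
\end{equation}
and the norms in the conditions of von Neumann and Dirac are $O(\h^2)$.
\end{Theorem}

Thus $\|f\|_\h=\sup|f|+O(\h)$, and $\h\mapsto\|f\|_\h$ has the modulus $Ct\Lambda(1/t)$ on $[0,1]$. The next result shows that this is the true modulus.

\begin{Theorem}\label{opt}
For every $N\ge2$ and $\h_0\in(0,1]$ there exist a magnetic field with components in $BC^\infty(X)$, a real symbol $f\in\S(X^\star;BC^\infty(X))$ and $c>0$ such that, for all sufficiently small $t>0$,
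$$
\|f\|_{\h_0-t}\ge\|f\|_{\h_0}+c\,t\,\Lambda(1/t).
$$
\end{Theorem}

{\bf Remark.} The theorem of \cite{MP1} concerns the subalgebra $\S(X^\star;\A^\infty)$ of $BC^\infty(\Xi)$. There $\A$ is a separable translation invariant $C^*$-algebra of bounded uniformly continuous functions containing $C_0(X)$, and $B_{jk}\in\A^\infty$. The twisted crossed product norm used there equals $\|\cdot\|_\h$, since the Schr\"odinger representation is faithful \cite{MPR}. So Theorem \ref{main} contains that theorem. The example of Theorem \ref{opt} lies in the same setting: let $\A$ be generated by $C_0(X)$ and by the translates of all derivatives of $B_{jk}$ and $f(\cdot,p)$.

\medskip

Both theorems rest on estimates for a change of the field, and these need no smoothness of $B$. Let $T$ be an operator on $L^2(X)$ or on $\ell^2(\bZ^N)$ with kernel $T(x,y)$, and put
$$
\|T\|_{(2)}=\sup_x\int\big(|T(x,y)|+|T(y,x)|\big)\langle x-y\rangle^2\,dy,
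$$
with a sum in the discrete case. Let $T^\e$ have the kernel $e^{-i\e\Gamma_A([x,y])}T(x,y)$.

\begin{Theorem}\label{field}
(i) Let $A$ and $B=dA$ be continuous, with $|B|\le1$. There is $C$, depending only on $N$, such that for all $\e\ne0$
$$
\big|\,\|T^\e\|-\|T\|\,\big|\le C\,\|T\|_{(2)}\,|\e|\,\Lambda(1/|\e|).
$$
For self-adjoint $T$ the same bound holds for $\sup\spec T^\e$ and $\inf\spec T^\e$.

(ii) There exist a field $B$ on $\bR^2$, of class $BC^\infty$ with $|B|\le1$, and an operator $0\le\mathsf T\le2$ on $\ell^2(\bZ^2)$ with $\mathsf T(a,a')=0$ for $|a-a'|>2$, such that $\sup\spec\mathsf T=2$ and
$$
\sup\spec\mathsf T^\e\ge2+c\,\e\,\Lambda(1/\e)
$$
for some $c>0$ and all sufficiently small $\e>0$.
\end{Theorem}

The operators $\mathsf T^\e$ are generalized Harper operators in the sense of \cite{Ne}, so (ii) disproves the Lipschitz estimate expected there.

{\bf Remark.} Part (i) also covers the edges of open gaps. For self-adjoint $T$ and $E\in\bR$, Stokes' theorem and Schur's test give $(T^\e-E)^2=((T-E)^2)^\e+O(\e)$. Hence $\operatorname{dist}(E,\spec T^\e)^2$ has the same modulus of continuity.

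\section{Magnetic fields as Gram fields}

In this section and the next, constants depend only on $N$. The {\it frequencies} of a bounded function are the points of the support of its Fourier transform. We often use Bernstein's inequality: if $u$ has values in a Hilbert space and frequencies in $\{|\xi|\le r\}$, then $\|\nabla u\|_\infty\le Cr\|u\|_\infty$.

The {\it Gram field} of a map $F:X\to\bC^d$ is $G(F)_{jk}=\langle\pt_jF,\pt_kF\rangle$. For a real $1$-form $e$ and $\eta>0$ one has
\begin{equation}\label{gram}
\im G(F)=\tfrac12\,d\im\langle F,dF\rangle,\qquad G(\eta x\mp i\eta^{-1}e)=\eta^2\one+\eta^{-2}G(e)\pm i\,de .
\end{equation}
Let $\K(r)$ be the set of fields $G(F)$, with $d$ arbitrary, such that $\nabla F$ is bounded and has frequencies in $\{|\xi|\le r\}$. Taking direct sums shows that $\K(r)$ is a convex cone. It contains $\one$, and its elements have frequencies in $\{|\xi|\le2r\}$. A dilation of the variable maps Gram fields to Gram fields.

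Fix a real even $\varrho\in\S(X)$ with $\hat\varrho=1$ for $|\xi|\le\frac12$ and $\hat\varrho=0$ for $|\xi|\ge1$. Let $\mathsf k$ be the real vector field with $\hat{\mathsf k}(\xi)=-i\xi|\xi|^{-2}(1-\hat\varrho(\xi))$. It is $O(|y|^{1-N})$ at the origin and decays rapidly, so it is integrable. For a real symmetric matrix $S\ge0$ and a bounded closed $2$-form $b$, define
$$
b_{[S]}(x)=\int\varrho(y)\,b(x-Sy)\,dy,\qquad(\I_Sb)_l(x)=\sum_j\int(S\mathsf k(y))_j\,b_{jl}(x-Sy)\,dy .
$$
We write $b_{[s]}$ and $\I_s$ when $S=s\one$. The Fourier transform of $(\I_Sb)_l$ is
$$
-i\,|S\xi|^{-2}\big(1-\hat\varrho(S\xi)\big)\sum_j(S^2\xi)_j\,\hat b_{jl}.
$$
Closedness gives $\xi_m\hat b_{jl}-\xi_l\hat b_{jm}=\xi_j\hat b_{ml}$. With the antisymmetry of $b$, this yields
\begin{equation}\label{homotopy}
d\,\I_Sb=b-b_{[S]},\qquad\dv(S^2\I_Sb)=0,\qquad\|\I_Sb\|_\infty\le C|S|\,\|b\|_\infty .
\end{equation}
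In particular $d\,\I_8b=b$ if $b$ has frequencies in $\{|\xi|\ge\frac14\}$.

\begin{Proposition}\label{realize}
Let $b$ be a real closed $2$-form with $|b|\le1$, and let $0<\ell\le R$. There is a smooth map $F:X\to\bC^d$, for some $d$, such that
$$
\im G(F)=b_{[\ell]}-b_{[R]},\qquad|\nabla F|^2\le C\Lambda(R/\ell).
$$
\end{Proposition}

We first choose a gauge adapted to a given quadratic form. It is essential that the constant in (\ref{gaugeineq}) does not depend on $K$.

\begin{Lemma}\label{gauge}
Let $P\ge0$ be a real symmetric matrix with $|P|\le1$. Let $b$ be a real closed $2$-form with $|b|\le\delta$ and frequencies in $\{\frac12\le|\xi|\le K\}$. There are real vector fields $\beta$, with frequencies in the same annulus, and $v$, with frequencies in $\{|\xi|\le2K\}$, such that $d\beta=b$, $|\beta|\le C\delta$, $|v|\le CK\delta^2$ and
\begin{equation}\label{gaugeineq}
P:G(\beta)\le C\delta^2+\dv(Pv).
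\end{equation}
\end{Lemma}

\begin{proof}
Put $S=P^{1/2}$, $\beta'=\I_Sb$, $\beta''=(\I_8b)_{[S]}$ and $\beta=\beta'+\beta''$. By (\ref{homotopy}), $d\beta=b$ and $|\beta'|+|\beta''|\le C\delta$. An integration by parts gives
$$
S\nabla\beta''(x)=\int\nabla\varrho(y)\otimes(\I_8b)(x-Sy)\,dy,
$$
so $P:G(\beta'')=|S\nabla\beta''|^2\le C\delta^2$.

Let $b'=d\beta'=b-b_{[S]}$, so that $|b'|\le C\delta$ and $\pt_j\beta'_k=b'_{jk}+\pt_k\beta'_j$. Let $v'=(\beta'\cdot\nabla)\beta'$. Since $\dv(P\beta')=0$, we have, with summation over repeated indices,
$$
|S\nabla\beta'|^2=P_{jl}\,b'_{jk}\,\pt_l\beta'_k+P_{jl}\,\pt_k\beta'_j\,\pt_l\beta'_k=(Sb'):(S\nabla\beta')+\dv(Pv').
$$
Hence $|S\nabla\beta'|^2\le C\delta^2+2\dv(Pv')$. The lemma follows with $v=4v'$.
\end{proof}

The next lemma adds a whole block of frequencies to the imaginary part of a Gram field. Its effect on the real part is small in one prescribed direction $H$.

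\begin{Lemma}\label{step}
Let $\delta>0$ be sufficiently small and $K=\delta^{-1/3}$. Suppose that:

(i) $M\in\K(\delta^4)$, $|M-\one|\le\frac12$ and $|\im M|\le\delta$;

(ii) $H$ is a real symmetric matrix field with $|H|\le1$ and frequencies in $\{|\xi|\le2\delta^4\}$;

(iii) $b$ is a real closed $2$-form with $|b|\le\delta$ and frequencies in $\{\frac12\le|\xi|\le K\}$.

\noindent Then there is a real symmetric matrix field $D$ such that
$$
M+ib+D\in\K(K^2),\qquad|D|\le CK^2\delta^2,\qquad H:D\le C\delta^2 .
$$
\end{Lemma}

\begin{proof}
Write $M=G(F)$ as in the definition of $\K(\delta^4)$. Then $|\nabla F|\le C$ and $|\nabla^2F|+|\nabla M|+|\nabla H|\le C\delta^4$. Choose $0\le\chi\in\S(X)$ with integral $1$ and frequencies in the unit ball. For $c\in\bZ^N$ put $\chi_c(x)=\chi(\delta^2x-c)$, $M_c=M(\delta^{-2}c)$ and $H_c=H(\delta^{-2}c)$. Poisson's formula gives $\sum\chi_c=1$, and
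\begin{equation}\label{freeze}
\sum_c|\nabla\chi_c|+\sum_c\chi_c\big(|M-M_c|+|H-H_c|\big)\le C\delta^2 .
\end{equation}
Let $E_c$ be the projection on the positive spectral subspace of $H_c$, and let $P_c=H_cE_c$ be the positive part of $H_c$. Take $\beta_c,v_c$ from Lemma \ref{gauge} with $P=P_c$, and define
$$
\alpha_c=-6E_cv_c,\qquad z=\sum_c\chi_c\,M_c^{-1}(\alpha_c-i\beta_c),\qquad w=\sum_lz_l\,\pt_lF .
$$
The fields $z$, $w$ and $y:=Mz$ have frequencies in $\{|\xi|\le3K\}$. We have $|\alpha_c|\le CK\delta^2$ and $|z|\le C\delta$. Since $\im M_c^{-1}=O(\delta)$, we also have $|\re z|\le CK\delta^2$. Put $\alpha=\sum\chi_c\alpha_c$ and $\beta=\sum\chi_c\beta_c$. By (\ref{freeze}),
$$
y=\alpha-i\beta+y',\qquad|y'|\le C\delta^3,\qquad|\nabla y'|\le CK\delta^3 .
$$
Because $y_j=\langle\pt_jF,w\rangle$, we have the exact identity
\begin{equation}\label{nash}
G(F+w)_{jk}=M_{jk}+\pt_ky_j+\pt_j\overline{y_k}-2\re\langle\pt_j\pt_kF,w\rangle+G(w)_{jk}.
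\end{equation}

{\it The imaginary part.} The closed form $d\beta-b=\sum d\chi_c\wedge\beta_c$ is $O(\delta^3)$ and has frequencies in $\{\frac14\le|\xi|\le2K\}$. By (\ref{gram}) and (\ref{nash}),
$$
\im G(F+w)=\im M+b+de,\qquad e=\I_8(d\beta-b)-\im y'+\tfrac12\im\langle w,dw\rangle .
$$
Now $\langle w,\pt_kw\rangle=\langle z,M\pt_kz\rangle+O(\delta^6)$. Every term of $\im\langle z,M\pt_kz\rangle$ contains one of the factors $\re z$, $\pt_k\re z$, $\im M$, so this quantity is $O(K^2\delta^3)$. Thus $|e|\le CK^2\delta^3$. As $e$ has frequencies in $\{|\xi|\le6K\}$, we get $|\nabla e|\le CK^3\delta^3=C\delta^2$. Set
$$
F'=(F+w)\oplus(\delta x+i\delta^{-1}e).
$$
Then $G(F')\in\K(K^2)$. By (\ref{gram}), $G(F')=M+ib+D$ with $D$ real and
\begin{equation}\label{D}
D=\sum_c\chi_c\big(\nabla\alpha_c+(\nabla\alpha_c)^T\big)+\re G(w)+O(\delta^2).
\end{equation}
Bernstein's inequality gives $|D|\le CK^2\delta^2$.

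{\it The real part.} For a unit vector $u\in X$,
$$
\pt_uz=-i\sum_c\chi_cM_c^{-1}\pt_u\beta_c+O(K^2\delta^2),\qquad\pt_uw=\sum_l(\pt_uz_l)\,\pt_lF+O(\delta^5).
$$
We use $M\le\frac32\one$, $M_c^{-1}\le2\cdot\one$, Jensen's inequality and $K^4\delta^4\le\delta^2$. They give
$$
0\le\re G(w)\le12\sum_c\chi_c\,G(\beta_c)+C\delta^2\one .
$$
Let $H_+$ be the positive part of $H$. Then $H:\re G(w)\le H_+:\re G(w)$. Also $|H_+-P_c|\le|H-H_c|$, since taking the positive part is the projection on a convex cone. From (\ref{freeze}) and (\ref{D}) we obtain
$$
H:D\le\sum_c\chi_c\big(2\dv(H_c\alpha_c)+12\,P_c:G(\beta_c)\big)+C\delta^2 .
$$
Finally $2H_c\alpha_c=-12P_cv_c$, so (\ref{gaugeineq}) bounds the right side by $C\delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
By dilation we may take $R=1$. Let $\delta$ be small, $K=\delta^{-1/3}$ and $c_0=(2\|\varrho\|_1)^{-1}$. For $j\ge0$ put
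$$
s_j=\max(K^{-j},\ell),\qquad b_j=c_0\delta\,\big(b_{[s_{j+1}]}-b_{[s_j]}\big).
$$
The form $b_j$ has frequencies in $\{\frac12K^j\le|\xi|\le K^{j+1}\}$. Both $b_j$ and the telescoping sums $\sum_{0\le r<j}b_r$ are bounded by $\delta$.

Lemma \ref{step} needs $M$ and $H$ to vary much more slowly than $b$. We therefore use a recursion with a delay of $13$ steps. Let $M_j=\one$ and $H_j=0$ for $j\le0$, and let $\tau=\frac1{26}$. Suppose that for all $r\le j$
\begin{equation}\label{induct}
\begin{gathered}
M_r\in\K(K^{r+1}),\qquad|M_r-\one|\le\tfrac12,\qquad|\im M_r|\le\delta,\\
|H_r|\le1,\qquad H_r\text{ has frequencies in }\{|\xi|\le2K^{r+1}\}.
\end{gathered}
\end{equation}
Since $K^{j-12}=\delta^4K^j$, the lemma applies to $M_{j-13}$, $H_{j-13}$ and $b_j$ after a dilation by $K^j$. It gives $D_j$ with $M_{j-13}+ib_j+D_j\in\K(K^{j+2})$. Define
$$
M_{j+1}=(1-\tau)M_j+\tau\,(M_{j-13}+ib_j+D_j),\qquad H_{j+1}=H_j+D_j .
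$$
The two frequency conditions in (\ref{induct}) then hold for $r=j+1$. Since $|H_j-H_{j-13}|\le CK^2\delta^2$,
$$
|H_{j+1}|^2\le|H_j|^2+2H_{j-13}:D_j+CK^4\delta^4\le|H_j|^2+C_1\delta^2 .
$$
Hence $|H_{j+1}|\le1$ as long as $j+1\le J:=\lfloor C_1^{-1}\delta^{-2}\rfloor$. Summing the recursion gives
$$
Z_{j+1}:=M_{j+1}+\tau\sum_{r=j-12}^jM_r=\tfrac32\one+\tau\Big(H_{j+1}+i\sum_{r=0}^jb_r\Big).
$$
As $13\tau=\frac12$, it follows that $|M_{j+1}-\one|\le2\tau+\frac14\le\frac12$ and $|\im M_{j+1}|\le\tau\delta+\frac\delta2\le\delta$. So the induction runs up to $J$.

The field $Z_J$ is a Gram field with $|Z_J|\le C$ and $\im Z_J=\tau c_0\delta\,(b_{[s_J]}-b_{[1]})$. Choose $\delta^{-1}=C_2\Lambda(1/\ell)$ with $C_2$ large. Then
$$
\log K^J\ge c\,\delta^{-2}\log(1/\delta)\ge\log(1/\ell),
$$
so $s_J=\ell$. The Gram field $(\tau c_0\delta)^{-1}Z_J$ has the required properties.
\end{proof}

\section{A positive approximation of the magnetic phase}

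\begin{Proposition}\label{positive}
Let $A$ and $B=dA$ be continuous, with $|B|\le1$, and let $0<\theta\le1$. Assume either that $\theta=1$, or that $B$ is $C^1$ with $|\nabla B|\le\theta$. For every $\e\ne0$ there is a continuous positive definite kernel $\kappa$ on $X\times X$ with $\kappa(x,x)=1$ and
$$
\big|\kappa(x,y)-e^{-i\e\Gamma_A([x,y])}\big|\le C\,|\e|\,\Lambda(\theta^2/|\e|)\,\langle x-y\rangle^2 .
$$
\end{Proposition}

\begin{proof}
If $|\e|\ge1$ take $\kappa=1$. Otherwise, changing the sign of $A$ if necessary, it suffices to approximate $e^{i\e\Gamma_A}$ with $0<\e<1$. Put $\ell=1/\theta$, $R=\max(\e^{-1/2},\ell)$ and $\lambda=\Lambda(\theta^2/\e)$, so that $\Lambda(R/\ell)\le C\lambda$. We split
$$
B=B_{[R]}+(B_{[\ell]}-B_{[R]})+d\,\I_\ell B .
$$
Proposition \ref{realize} gives $F$ with $\im G(F)=B_{[\ell]}-B_{[R]}$ and $|\nabla F|^2\le C\lambda$.

For $c\in\bZ^N$ let $\Omega_c$ be the ball of centre $Rc$ and radius $NR$. We have $|B_{[R]}|+R|\nabla B_{[R]}|\le C$. So the transversal gauge $A^c$ of $B_{[R]}$ centred at $Rc$ satisfies $|\nabla A^c|\le C$ on $\Omega_c$. If $\theta=1$, put $A'=\I_\ell B$, so that $|A'|\le C$. If $\theta<1$, then $|\nabla\I_\ell B|\le C\ell\theta=C$; in this case we add $\I_\ell B$ to $A^c$ and put $A'=0$. In both cases $F_c=\sqrt\e\,\big(F\oplus(x-iA^c)\big)$ satisfies
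$$
\im G(F_c)=\e(B-dA'),\qquad|\nabla F_c|^2\le C\e\lambda\qquad\text{on }\Omega_c .
$$
By (\ref{gram}), $\e(A-A')-\frac12\im\langle F_c,dF_c\rangle=d\vartheta_c$ for a real $C^1$ function $\vartheta_c$ on $\Omega_c$. We integrate this along $[x,y]\subset\Omega_c$, writing $F_c=F_c(x)+(F_c-F_c(x))$ in the first entry of the scalar product. This gives
$$
\e\Gamma_A([x,y])=\vartheta_c(y)-\vartheta_c(x)+\tfrac12\im\langle F_c(x),F_c(y)\rangle+O\big(\e\lambda\langle x-y\rangle^2\big).
$$
Consider the coherent state kernel
$$
\kappa_c(x,y)=\exp\Big(\tfrac12\langle F_c(x),F_c(y)\rangle-\tfrac14|F_c(x)|^2-\tfrac14|F_c(y)|^2+i\vartheta_c(y)-i\vartheta_c(x)\Big).
$$
It is positive definite, and its modulus is $\exp(-\frac14|F_c(x)-F_c(y)|^2)$. It therefore satisfies the required estimate on $\Omega_c\times\Omega_c$.

Take a real $\eta\in C_c^\infty(\{|x|<N\})$ with $\sum_c\eta(\cdot-c)^2=1$, and put $\eta_c(x)=\eta(x/R-c)$. The kernel $\kappa(x,y)=\sum_c\eta_c(x)\eta_c(y)\kappa_c(x,y)$ is positive definite with unit diagonal. It has the required property, because
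$$
0\le1-\sum_c\eta_c(x)\eta_c(y)=\tfrac12\sum_c\big(\eta_c(x)-\eta_c(y)\big)^2\le CR^{-2}|x-y|^2\le C\e|x-y|^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}(i)]
Write $\kappa(x,y)=\langle e_x,e_y\rangle$ with unit vectors $e_x$ in an auxiliary Hilbert space. The operator with kernel $\kappa(x,y)T(x,y)$ is $V^*(T\otimes1)V$, where $(Vu)(x)=u(x)e_x$ is an isometry. So multiplication by $\kappa$ increases neither the norm nor the top of the spectrum. By Schur's test, this operator differs from $T^\e$ by at most $C\|T\|_{(2)}|\e|\Lambda(1/|\e|)$. The reverse inequalities follow from $T=(T^\e)^{-\e}$. For the bottom of the spectrum, consider $-T$.
\end{proof}

\section{Rieffel's condition}

Fix $f\in BC^\infty(\Xi)$ and put $\nu(h,t)=\|T_{h,t}(f)\|$, so that $\|f\|_\h=\nu(\h,1/\h)$. Constants may now depend on $f$ and $B$. We vary the two parameters separately.

\begin{Lemma}\label{vart}
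If $|t|,|t'|\le2/h$ and $\e=h^2(t'-t)\ne0$, then
$$
|\nu(h,t')-\nu(h,t)|\le C|\e|\,\Lambda(h^2/|\e|).
$$
\end{Lemma}

\begin{proof}
Let $T$ and $T'$ be the dilated operators (\ref{dilated}) for $t$ and $t'$. Conjugate $T'$ by the unimodular function equal to $e^{i\e\Gamma_{A_h}([x,a])}$ on $Q_a$. By (\ref{four}), the blocks of the result are obtained from $T_{aa'}$ by multiplying the kernel by $e^{-i\e\Gamma_{A_h}([a,a'])}e^{-i\e\Phi_{aa'}}$.

The blocks $T_{aa'}$ decay rapidly by Lemma \ref{blocks}, and $e^{-i\e\Phi_{aa'}}-1$ has $C^{2N+1}$ norm $O(|\e|\langle a-a'\rangle^{2N+1})$. So the factor $e^{-i\e\Phi_{aa'}}$ can be dropped with an error $O(|\e|)$ in norm. Proposition \ref{positive} applies to a fixed multiple of $B(h\,\cdot)$, with $\theta=h$. Hence the remaining factor can be replaced by $\kappa(a,a')$, with an error $O(|\e|\Lambda(h^2/|\e|))$. As in the preceding proof, the block matrix $(\kappa(a,a')T_{aa'})$ has norm at most $\|T\|$. Exchanging $t$ and $t'$ completes the proof.
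\end{proof}

\begin{Lemma}\label{varh}
If $h,h'\in(0,1]$, $\frac12\le h'/h\le2$ and $|t|\le2/\max(h,h')$, then
$$
|\nu(h',t)-\nu(h,t)|\le C|h'-h| .
$$
\end{Lemma}

\begin{proof}
We average over local dilations. Assume $h\neq h'$, and put $s=(h'-h)/h'$, $\sigma=|h'-h|^{1/2}$, $L=h'/\sigma$ and $g(x)=(\pi L^2)^{-N/4}e^{-|x|^2/2L^2}$. For $z\in X$ write $\tilde x=x+s(z-x)$ and define
$$
(V_zu)(\tilde x)=(h'/h)^{N/2}\,g(x-z)\,e^{it\Gamma_A([x,\tilde x])}\,u(x).
$$
Then $\int\|V_zu\|^2dz=\|u\|^2$. So the operator $T'=\int V_z^*\,T_{h,t}(f)\,V_z\,dz$ has norm at most $\nu(h,t)$.

To compute its kernel, put $q=(x+y)/2$, $v=(x-y)/h'$ and $\zeta=s(z-q)$. Then $(\tilde x+\tilde y)/2=q+\zeta$ and $(\tilde x-\tilde y)/h=v$. Moreover
$$
g(x-z)g(y-z)\,dz=e^{-\sigma^2|v|^2/4}\,d\gamma(\zeta),\qquad d\gamma(\zeta)=(\pi\sigma^2)^{-N/2}e^{-|\zeta|^2/\sigma^2}d\zeta .
$$
Parametrize the quadrilateral with vertices $x,\tilde x,\tilde y,y$ by $q+r\zeta+r'h_rv$, where $0\le r\le1$, $|r'|\le\frac12$ and $h_r=(1-r)h'+rh$. By Stokes' theorem, the phases combine to $e^{-it\Gamma_A([x,y])}e^{i\psi}$, where
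$$
\psi(q,v,\zeta)=\int_0^1\!\!\int_{-1/2}^{1/2}t\,h_r\,B_{q+r\zeta+r'h_rv}(\zeta,v)\,dr'\,dr .
$$
Therefore
$$
T'=\int W(\zeta)\,d\gamma(\zeta),\qquad W(\zeta)=T_{h',t}\Big(f(\cdot+\zeta,\cdot)\,;\,e^{i\psi(\cdot,\cdot,\zeta)-\sigma^2|v|^2/4}\Big).
$$
The computation is literal when $f$ decays rapidly in $p$. The general case follows as a weak limit, using $e^{-\eta|p|^2}f$ with $\eta\to0$ and Lemma \ref{blocks}.

Since $|t|h_r\le2$, each derivative of the multiplier in $(q,v,\zeta)$ is bounded by a polynomial in $(v,\zeta)$, uniformly in $h,h',t$. By Lemma \ref{blocks}, $W$ is smooth in norm and $\|\nabla^2W(\zeta)\|\le C\langle\zeta\rangle^M$ for some fixed $M$. The measure $\gamma$ has mean zero, so Taylor's formula gives $\|T'-W(0)\|\le C\sigma^2$. Finally $\psi=0$ at $\zeta=0$, and Lemma \ref{blocks} with $m=e^{-\sigma^2|v|^2/4}-1$ gives $\|W(0)-T_{h',t}(f)\|\le C\sigma^2$. Thus $\nu(h',t)\le\nu(h,t)+C|h'-h|$. We conclude by symmetry.
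\end{proof}

We can now prove (\ref{rate}). For $\h/2\le\h'<\h$, pass from $\nu(\h,1/\h)$ to $\nu(\h,1/\h')$ by Lemma \ref{vart}, in which $\h-\h'\le\e\le2(\h-\h')$. Then pass to $\nu(\h',1/\h')$ by Lemma \ref{varh}. This proves (\ref{rate}) in this range, where its right side is at most $C\h\Lambda(\h)\le C\h$.

For $0<\h'<\h/2$, go from $\h$ to $\h'$ through the points $\h/2,\h/4,\dots$ The total error is at most $C\h\le2C(\h-\h')$. The case $\h'=0$ follows once we show that $\|f\|_\h\to\sup|f|$ as $\h\to0$.

Let $c>\sup|f|$ and $g=(c^2-|f|^2)^{1/2}\in BC^\infty(\Xi)$. By Lemmas \ref{smooth} and \ref{blocks},
$$
\Op_A^\h(f)^*\Op_A^\h(f)+\Op_A^\h(g)^2=c^2+O(\h),
$$
so $\limsup\|f\|_\h\le\sup|f|$. For the converse let $\phi\in C_c^\infty(\Xi)$, and test $\Op^\h_A(\phi)$ on
$$
u_\h(x)=\h^{-N/4}\,u\big(\h^{-1/2}(x-q_0)\big)\,e^{(i/\h)(p_0\cdot x+\Gamma_A([q_0,x]))},\qquad u\in C_c^\infty(X),\quad\|u\|=1 .
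$$
Dominated convergence in (\ref{kernel}) gives $\langle u_\h,\Op^\h_A(\phi)u_\h\rangle\to\phi(q_0,p_0)$. Hence $\liminf\|\phi\|_\h\ge\sup|\phi|$. Apply this to $f\phi$, and use $\|f\phi\|_\h\le\|f\|_\h\|\phi\|_\h+O(\h)$ together with the upper bound for $\phi$. We get $\liminf\|f\|_\h\ge\sup|f\phi|/\sup|\phi|$ for every $\phi\neq0$, and so $\liminf\|f\|_\h\ge\sup|f|$.

\section{The von Neumann and Dirac conditions}

These follow from the standard expansion of the magnetic product, cf.\ \cite{Le}. Exchanging $(u,k)$ and $(v,l)$ in (\ref{prod}) gives $g\circ^\h f=f\circ^{-\h}g$. At $\h=0$, a factor $u$ under the integral acts as $i\nabla_p$ on $f$, and a factor $v$ acts as $i\nabla_p$ on $g$. Hence
$$
\pt_\h(f\circ^\h g)\big|_{\h=0}=\tfrac i2\big(\nabla_qf\cdot\nabla_pg-\nabla_pf\cdot\nabla_qg+B(\nabla_pf,\nabla_pg)\big)=\tfrac i2\{f,g\}_B .
$$
Lemma \ref{smooth} and Taylor's formula for the even and odd parts of $\h\mapsto f\circ^\h g$ give
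$$
\tfrac12(f\circ^\h g+g\circ^\h f)=fg+O(\h^2),\qquad\tfrac1{i\h}(f\circ^\h g-g\circ^\h f)=\{f,g\}_B+O(\h^2)
$$
in $BC^\infty(\Xi)$. By Lemma \ref{blocks} the remainders are also $O(\h^2)$ in $\|\cdot\|_\h$. This completes the proof of Theorem \ref{main}.

\section{Optimality}

We start in the plane, with coordinates $(x_1,x_2)$. For a complex function $\psi$ put $\Jac\psi=\im(\overline{\pt_1\psi}\,\pt_2\psi)$. In this section $n$ is a sufficiently large integer, and the constants do not depend on $n$.

\begin{Lemma}\label{jac}
Let $R=(4n)^n$ and $\Sigma=[0,R]^2$. There are a bounded weight $w>0$ on $\Sigma$ and a real smooth function $U$, compactly supported inside $\Sigma$, such that
$$
\int w=2,\qquad\int|\nabla U|\le C,\qquad\int|U|\ge c\sqrt n,
$$
and, for every Lipschitz function $\psi:\Sigma\to\bC$,
\begin{equation}\label{jacineq}
\int U\Jac\psi\le\int w\,|\nabla\psi|^2 .
\end{equation}
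\end{Lemma}

\begin{proof}
Put $h_k=(4n)^{n-k}$ and $Y_0=[0,R]$. Given a union $Y_k$ of intervals of length $h_k$, cut each of them into $4n$ equal pieces and keep every fourth piece. This defines $Y_{k+1}$. The weights $w_k=4^kR^{-2}1_{[0,R]\times Y_k}$ have integral $1$. Let $\|\cdot\|_k$ be the norm of $L^2(w_k\,dx)$, and put
$$
w=w_n+\frac1n\sum_{k=0}^{n-1}w_k .
$$
The set $[0,R]\times Y_k$ is tiled by squares of side $h_k$, which we call $k$-squares. Fix a real $\zeta\in C_c^\infty((0,1)^2)$ with $|\zeta|\le1$, equal to $1$ on some small square, and orthogonal to $1$ and $x_1$ on each horizontal line. Let $u_k$ be $w_k$ times the rescaled copy of $\zeta$ on each $k$-square, and put $u=\sum_{k<n}u_k$.

We have $\int|\nabla u|\le C\sum_{k<n}h_k^{-1}\le C$. Consider the set where $u_k=w_k>0$ and $x_2\notin Y_{k+1}$. On it the later terms vanish and the earlier ones sum to at most $w_k/3$ in absolute value, so $|u|\ge\frac23w_k$. These sets are disjoint for different $k$, and for large $n$ each has $w_k$-measure at least $c$. Hence $\int|u|\ge cn$. It remains to prove
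\begin{equation}\label{goal}
\Big|\int u\Jac\psi\Big|\le C_3\sqrt n\int w\,|\nabla\psi|^2,
\end{equation}
for we may then take $U=u/(C_3\sqrt n)$.

{\it One scale.} Let $\Pi_k$ be the orthogonal projection, in the variable $x_1$, onto the functions that are affine on each interval of the grid of mesh $h_k$. Put $\rho_k=(1-\Pi_k)\psi$ and $\phi_k=(1+\Pi_k)\psi$. On a $k$-square, $\Jac(\Pi_k\psi)$ is affine in $x_1$, so its integral against $u_k$ vanishes. On such a square we also have $\|\nabla\Pi_k\psi\|_{L^2}\le C\|\nabla\psi\|_{L^2}$ and, in the sense of distributions,
$$
\Jac\psi-\Jac(\Pi_k\psi)=\tfrac12\im\big(\pt_1(\overline{\rho_k}\,\pt_2\phi_k)-\pt_2(\overline{\rho_k}\,\pt_1\phi_k)\big).
$$
Since $|\nabla u_k|\le Ch_k^{-1}w_k$, an integration by parts gives
\begin{equation}\label{onescale}
\Big|\int u_k\Jac\psi\Big|\le Ch_k^{-1}\|\rho_k\|_k\,\|\nabla\psi\|_k .
\end{equation}

{\it Change of weight.} The set $Y_k$ is tiled by intervals $J$ of length $4h_{k+1}=h_k/n$. On each of them, $w_k$ is constant and has the same mass as $w_n$. For fixed $x_1$ and $s,s'\in J$,
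$$
|\rho_k(x_1,s)|^2\le2|\rho_k(x_1,s')|^2+2|J|\int_J|\pt_2\rho_k|^2dx_2 .
$$
Average in $s$ against $w_k$ and in $s'$ against $w_n$. Since $1-\Pi_k$ is a contraction commuting with $\pt_2$, we obtain
\begin{equation}\label{transfer}
\|\rho_k\|_k^2\le2\|\rho_k\|_n^2+2(h_k/n)^2\|\pt_2\psi\|_k^2 .
\end{equation}

{\it Orthogonality of scales.} Fix a horizontal line and use the norm of $L^2(0,R)$. Let $E_j$ be the averaging operator for the grid of mesh $h_j$, $j\ge0$. The functions $d_j=(E_{j+1}-E_j)\pt_1\psi$ are mutually orthogonal. The difference between $\psi$ and its piecewise affine interpolant on the grid of mesh $h_k$ is $\sum_{j\ge k}\int_0^{x_1}d_j$. The $j$-th term has norm at most $h_j\|d_j\|$, because $d_j$ has mean zero on each interval of mesh $h_j$. Therefore $h_k^{-1}\|\rho_k\|\le\sum_{j\ge k}4^{k-j}\|d_j\|$. Apply Young's inequality and integrate in $x_2$ against $w_n$:
\begin{equation}\label{square}
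\sum_{k<n}h_k^{-2}\|\rho_k\|_n^2\le C\|\pt_1\psi\|_n^2 .
\end{equation}

Combining (\ref{onescale}), (\ref{transfer}) and (\ref{square}) with the Cauchy--Schwarz inequality, we get
$$
\Big|\int u\Jac\psi\Big|\le C\|\nabla\psi\|_n\Big(\sum_{k<n}\|\nabla\psi\|_k^2\Big)^{1/2}+\frac Cn\sum_{k<n}\|\nabla\psi\|_k^2 .
$$
This implies (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}(ii)]
Cut every unit lattice square along a diagonal. Let $U_\Delta$ be the mean of $U$ on the triangle $\Delta$. Extend a function $\psi$ on $\bZ^2\cap\Sigma$ affinely to each triangle of $\Sigma$. Then $\int_\Delta\Jac\psi=\frac12\sum\im(\overline{\psi_a}\psi_{a'})$, summed over the positively oriented edges $(a,a')$ of $\Delta$. Fix an orientation for each edge $e=(a,a')$ in $\Sigma$. By (\ref{jacineq}),
$$
0\le{\cal Q}(\psi):=\int w|\nabla\psi|^2-\int U\Jac\psi=\sum_e\Big(c_e|\psi_a-\psi_{a'}|^2-j_e\im(\overline{\psi_a}\psi_{a'})\Big).
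$$
Here $c_e\ge0$, $\sum c_e=4$, and $j_e=\frac12(U_\Delta-U_{\Delta'})$, where $\Delta$ and $\Delta'$ lie to the left and to the right of $e$. Poincar\'e's inequality gives
$$
\sum_e|j_e|\le C\int|\nabla U|\le C,\qquad\sum_\Delta|U_\Delta|\ge2\int|U|-C\int|\nabla U|\ge c\sqrt n .
$$
Put $g_a=\sum_{e\ni a}(c_e+|j_e|)>0$, so that $\sum g_a\le C$. Define a Hermitian matrix $\mathsf S_n$ by $\langle\xi,\mathsf S_n\xi\rangle={\cal Q}(g^{-1/2}\xi)$. Its off-diagonal entries vanish except on edges. We have $0\le\mathsf S_n\le2$, because ${\cal Q}(\psi)\le2\sum g_a|\psi_a|^2$. Since ${\cal Q}(1)=0$, also $0\in\spec\mathsf S_n$.

Inside each triangle of $\Sigma$ place a copy of a fixed smooth bump of magnetic field, with flux $-c_1\operatorname{sgn}U_\Delta$. We take $c_1>0$ so small that $|B|\le1$. The spectrum of $\mathsf S_n^\e$ does not depend on the gauge. In the transversal gauge based at a corner of $\Sigma$, the circulations $\varphi_e$ along the edges satisfy $|\varphi_e|\le CR$. By Stokes' theorem,
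$$
\sum_ej_e\varphi_e=-\frac{c_1}2\sum_\Delta|U_\Delta|\le-c\sqrt n .
$$
For $\xi=g^{1/2}$ and $0<\e\le R^{-2}$ it follows that
$$
\langle\xi,\mathsf S_n^\e\xi\rangle=\sum_e\big(2c_e(1-\cos\e\varphi_e)+j_e\sin\e\varphi_e\big)\le-c\,\e\sqrt n+C\e^2R^2\le-c'\e\sqrt n .
$$
As $\|\xi\|^2\le C$, we get $\inf\spec\mathsf S_n^\e\le-c\,\e\sqrt n$ whenever $0<\e\le(4n)^{-2n}$.

Now translate the squares $\Sigma$, for all large $n$, by lattice vectors so that they become disjoint. Let $B$ be the sum of the corresponding fields; it is of class $BC^\infty$. Let $\mathsf T=\bigoplus_n(2-\mathsf S_n)$, extended by zero to $\ell^2(\bZ^2)$. Then $0\le\mathsf T\le2$ and $\|\mathsf T\|=2$. For small $\e>0$, the largest $n$ with $(4n)^{2n}\le1/\e$ satisfies $\sqrt n\ge c\Lambda(1/\e)$. The corresponding summand gives $\sup\spec\mathsf T^\e\ge2+c\,\e\Lambda(1/\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
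Replacing $B$ by $\h_0B$ and $f(q,p)$ by $f(q,p/\h_0)$ reduces the statement to $\h_0=1$. Pull the field just constructed back to $\bR^N$ by the projection on the first two coordinates, and identify $\bZ^2$ with $\bZ^2\times\{0\}$. Take a real $\chi\in C_c^\infty(\{|x|<\frac12\})$ with $\|\chi\|_{L^2}=1$. With $\Phi_{aa'}$ as in (\ref{four}) for $h=1$, define $f$ by
$$
\check f\Big(\frac{x+y}2,x-y\Big)=\sum_{a,a'}\mathsf T(a,a')\,e^{i\Gamma_A([a,a'])}\,e^{i\Phi_{aa'}(x,y)}\,\chi(x-a)\chi(y-a').
$$
The function $\check f$ is of class $BC^\infty$ and vanishes for $|v|>3$. Hence $f\in\S(X^\star;BC^\infty(X))$.

For each $t$, the functions $e^t_a(x)=e^{it\Gamma_A([a,x])}\chi(x-a)$ are orthonormal. By (\ref{four}), the kernel of $T_{1,1+\e}(f)$ is
$$
\sum_{a,a'}\mathsf T^\e(a,a')\,e^{-i\e\Phi_{aa'}(x,y)}\,e^{1+\e}_a(x)\,\overline{e^{1+\e}_{a'}(y)} .
$$
For $\e=0$ this operator is self-adjoint, so $f$ is real, and $\|f\|_1=\|\mathsf T\|=2$. For $0<\e\le1$, the factor $e^{-i\e\Phi_{aa'}}$ is $1+O(\e)$ on the support of each term, so Schur's test gives $\nu(1,1+\e)\ge\|\mathsf T^\e\|-C\e$. Take $\e=1/\h-1$ with $\h$ close to $1$. By Lemma \ref{varh} and Theorem \ref{field}(ii),
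$$
\|f\|_\h=\nu(\h,1+\e)\ge\nu(1,1+\e)-C\e\ge\|f\|_1+c\,\e\Lambda(1/\e)-C\e .
$$
Since $\Lambda(1/\e)\to\infty$ and $\e\ge1-\h$, the theorem follows.
\end{proof}

\end{document}
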